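\documentclass[preprint,12pt]{elsarticle}

\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Pseudocode}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}}

\newcommand{\sites}{\mathbb{F}}
\newcommand{\clients}{\mathbb{C}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\rad}{\mathrm{rad}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the 1.575 Bound for the\\
Fault-Tolerant Facility Placement Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Fault-Tolerant Facility Placement problem (FTFP), any number of
facilities can be opened at each of a given set of sites in a metric
space, and every client $j$ must be connected to $r_j$ distinct open
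facilities. The total cost of openings and connections is to be
minimized. Yan and Chrobak proved that FTFP has a polynomial-time
$1.575$-approximation algorithm based on LP-rounding.

We give a short, self-contained proof of their theorem. Our rounding
does not look at the demands. It greedily cuts the scaled fractional
facilities into bundles of volume one and opens one random facility in
each bundle. The analysis estimates, for one radius at a time, how many
facilities a client is missing within that radius, and it ends with a
single inequality in one variable.
\end{abstract}

\begin{keyword}
Facility Location \sep Approximation Algorithms \sep LP-rounding
\end{keyword}
\end{frontmatter}

%======================================================================
\section{Introduction}

An instance of the \emph{Fault-Tolerant Facility Placement} problem
(FTFP) consists of a set $\sites$ of \emph{sites} and a set $\clients$
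of \emph{clients}, with a metric $d$ on $\sites\cup\clients$. We may open
any number of facilities at a site $i$, paying $f_i\ge 0$ for each. A
client $j$ has a positive integer \emph{demand} $r_j$ and must be
connected to $r_j$ distinct open facilities, which may share sites. Each
connection of $j$ to a facility at $i$ costs $d_{ij}$. We seek a solution
of minimum total cost. All numbers are rational and written in binary,
so the demands may be exponentially large.

Unit demands give the Uncapacitated Facility Location problem (UFL).
Allowing at most one facility per site gives the Fault-Tolerant Facility
Location problem (FTFL).

For UFL, LP-rounding produced the ratios $3.16$ of Shmoys, Tardos and
Aardal~\cite{STA}, $1+2/e$ of Chudak and Shmoys~\cite{CS}, $1.582$ of
Sviridenko~\cite{Svi}, and $1.575$ of Byrka, Ghodsi and
Srinivasan~\cite{BGS}. Combining rounding with a greedy algorithm, Byrka
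and Aardal~\cite{BA} reached $1.5$ and Li~\cite{Li} reached $1.488$. The
hardness threshold $1.463\ldots$ of Guha and Khuller~\cite{GK} was
recently attained by Hajiaghayi, Mahdian and Mirrokni~\cite{HMM}, who
build on work on $k$-median by Byrka \emph{et al.}~\cite{BGH} and
OpenAI~\cite{OAI}. We know of no extension of these recent results to
general demands. For FTFL, Byrka, Srinivasan and Swamy~\cite{BSS}
obtained ratio $1.7245$.

FTFP was introduced by Xu and Shen~\cite{XS}. Yan and Chrobak~\cite{YC}
proved that it can be approximated within $1.575$. They reduce the
demands to polynomial size, split each client into unit demands, and
distribute the fractional solution among these demands by an adaptive
procedure which keeps the demands of one client apart. They then carry
out the analysis of~\cite{BA,BGS} for each unit demand. Hajiaghayi
\emph{et al.}~\cite{HHLLS} restated the partitioning compactly, in terms
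of bundles and per-client queues, for use in fault-tolerant $k$-median.
Rybicki and Byrka~\cite{RB} gave ratios that decrease with the smallest
demand. For general instances they report $1.515$, obtained by running
the algorithm of~\cite{YC} with many scaling factors and solving a
factor-revealing LP numerically. Thus their general bound rests on the
construction of~\cite{YC}.

\smallskip

This paper gives a short proof of the theorem of Yan and Chrobak, using
a simpler algorithm. As in~\cite{YC}, the demands are arbitrary, and the
ratio $1.575$ holds against the LP optimum, separately for the opening
cost and for the connection cost of each client. Apart from the
polynomial-time solvability of linear programs, we use no earlier
result. Section~\ref{sec:lp} expresses the fractional connection cost as
an integral over radii, Section~\ref{sec:partition} constructs the
bundles, and Section~\ref{sec:algorithm} rounds them and proves the
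theorem.

Several ingredients are borrowed. Scaling up the fractional solution
goes back to~\cite{STA}, and opening one random facility per cluster
to~\cite{CS}. Serving a client from $r_j$ disjoint sets of unit volume is
the idea of~\cite{YC}, and our first phase is a form of their demand
reduction. Our greedy criterion modifies the rule ``maximum plus average
distance'' of~\cite{BA}. Counting open facilities in balls of growing
radius is also how connection costs are estimated in~\cite{BSS,RB}.

The simplification comes from two changes. First, the algorithm does not
divide a client's neighborhood among its demands. Only the analysis
does, and it may choose a new division for every radius. This removes
the unit demands, the primary demands, the conditions on siblings and
the augmenting phase of~\cite{YC}. Second, the greedy criterion uses the
expected \emph{largest of three} random distances in place of the
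average distance. This pays in advance for the dependence between a
client's neighborhood and the bundle on which the client falls back. It
removes the close and far neighborhoods and the case analysis of the
conditional fallback distance, which \cite{BA,BGS,YC} need even for unit
demands.

%======================================================================
\section{The LP Formulation}\label{sec:lp}

We use the standard relaxation, in which $y_i$ counts the facilities at
site $i$ and $x_{ij}$ counts the connections of client $j$ to them:
\begin{alignat}{2}
\text{minimize}\quad
  & \textstyle\sum_i f_iy_i+\sum_{i,j}d_{ij}x_{ij} && \label{eq:lp}\\
\text{subject to}\quad
  & \textstyle\sum_i x_{ij}\ge r_j
  &\qquad&\forall j\in\clients, \notag\\
  & 0\le x_{ij}\le y_i
  &&\forall i\in\sites,\ j\in\clients. \notag
\end{alignat}
Fix an optimal solution $(x^*,y^*)$, and put $F^*=\sum_i f_iy_i^*$ and
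$C_j^*=\sum_i d_{ij}x_{ij}^*$. Its value $\LP^*=F^*+\sum_jC_j^*$ is at
most the integral optimum $\OPT$. Throughout, $\gamma=1.575$ and
$z^+=\max\{z,0\}$.

\paragraph{Volume and balls.}
Represent the sites by disjoint half-open intervals of the real line,
the interval of site $i$ having length $\gamma y_i^*$, and let $\Omega$
be their union. A point of the interval of $i$ \emph{lies at} site $i$
and inherits the distances of $i$. All subsets of $\Omega$ considered
below are finite unions of intervals of the form $[a,b)$. The
\emph{volume} $|A|$ of such a set is its total length. For a site or
client $c$ and for $t\ge0$, the \emph{ball} $B_c(t)$ consists of the
points of $\Omega$ at distance at most $t$ from $c$.

For a client $j$, let $m_j(t)=|B_j(t)|$. By the constraints
of~\eqref{eq:lp}, the nonnegative sum
$\sum_{i:\,d_{ij}>t}\gamma x^*_{ij}$ is at least $\gamma r_j-m_j(t)$.
Integrating over $t$ gives
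\begin{equation}\label{eq:budget}
  \gamma C_j^*\;\ge\;\int_0^\infty\bigl(\gamma r_j-m_j(t)\bigr)^+\,dt .
\end{equation}
Since $|\Omega|\ge\gamma r_j$, we can define
\[
  R_j=\min\{t\ge0: m_j(t)\ge r_j\},\qquad
  q_{jk}(t)=\min\bigl\{1,\,(m_j(t)-k+1)^+\bigr\}
  \quad(k=1,\dots,r_j).
\]
If volume is counted off in order of distance from $j$, then $q_{jk}(t)$
is the fraction of the $k$-th unit that lies within distance $t$. In
particular, $q_{jk}(R_j)=1$, and $\sum_k q_{jk}(t)=m_j(t)$ for $t<R_j$.

%======================================================================
\section{Greedy Partitioning}\label{sec:partition}

We now partition $\Omega$ into sets called \emph{bundles}. A bundle is
\emph{full} if its volume is $1$. The partition will have two
properties.
\begin{description}
\item[\rm(VO)] \emph{Volume.} All bundles are full, except possibly one
  of smaller volume.
\item[\rm(CL)] \emph{Closeness.} For every client $j$ there are distinct
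  full bundles $U_1,\dots,U_{r_j}$ such that, for each $k$,
  \[
    \int_{R_j}^\infty\bigl(1-|U_k\cap B_j(t)|^3\bigr)\,dt
    \;\le\;\int_0^{R_j}\bigl(2-q_{jk}(t)^3\bigr)\,dt .
  \]
\end{description}

\paragraph{Implementation of Greedy Partitioning.}
Let $c$ be a site or a client, and let $U\subseteq\Omega$ have volume
$1$. Write $\rad(c,U)$ for the largest distance from $c$ to a point of
$U$, and define
\[
  \price(c,U)=\rad(c,U)+\int_0^\infty\bigl(1-|U\cap B_c(t)|^3\bigr)\,dt .
\]
The integral is the expected distance from $c$ to the farthest of three
independent uniform points of $U$. With exponent $1$ in place of $3$,
the price would be the criterion of~\cite{BA}.

Pseudocode~\ref{alg:partition} repeatedly cuts a cheapest bundle out of
the remaining set $W$. Phase~1 takes bundles that lie at a single site,
which have price $0$. It is separated only so that these bundles can be
handled in bulk.

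\begin{algorithm}[ht]
\caption{Greedy Partitioning}\label{alg:partition}
\begin{algorithmic}[1]
\State $W\gets\Omega$
\For{each site $i$} \Comment{Phase 1}
  \State cut from $W$ $\lfloor\gamma y_i^*\rfloor$ full bundles lying at
         $i$, each with \emph{center} $i$
\EndFor
\While{$|W|\ge1$} \Comment{Phase 2}
  \State for each client $j$, let $S_j$ be a unit of volume of $W$
         nearest to $j$
  \State choose a client $c$ that minimizes $\price(c,S_c)$
  \State cut from $W$ the bundle $S_c$, with \emph{center} $c$
\EndWhile
\State if $W\neq\emptyset$, make $W$ the last bundle
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness.}
Property~(VO) is clear from the construction, so only (CL) needs a
proof.

\begin{lemma}\label{lem:close}
Property~{\rm(CL)} holds.
\end{lemma}

\begin{proof}
Fix a client $j$ and omit its index from $r_j,R_j,B_j,m_j,q_{jk}$. Let
$U_1,U_2,\dots$ be the full bundles that intersect $B(R)$, in order of
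creation, and fix $k\le r$. While fewer than $k$ of them have been cut,
the ball $B(R)$ has lost volume at most $k-1$, so
\[
  |W\cap B(t)|\ge m(t)-k+1\qquad\text{for all } t\le R .
\]
For $t=R$ this gives $|W|\ge1$, so Phase~2 cannot have ended. Hence
$U_k$ exists.

Just before $U_k$ is cut, let $S$ be a unit of volume of $W$ nearest to
$j$. Then $|S\cap B(t)|=\min\{1,|W\cap B(t)|\}\ge q_k(t)$ for $t\le R$,
and in particular $S\subseteq B(R)$. Let $c$ be the center of $U_k$.
Either $\price(c,U_k)=0$ or $U_k$ was chosen greedily, so
\[
  \price(c,U_k)\le\price(j,S)
  \le R+\int_0^R\bigl(1-q_k(t)^3\bigr)\,dt
  =\int_0^R\bigl(2-q_k(t)^3\bigr)\,dt .
\]
Put $\rho=\rad(c,U_k)$. Since $U_k$ intersects $B(R)$, the distance
between $j$ and $c$ is at most $R+\rho$. Therefore
$B_c(t)\subseteq B(R+\rho+t)$ for all $t\ge0$. Bounding the integrand by
$1$ on $[R,R+\rho]$, we get
\[
  \int_R^\infty\bigl(1-|U_k\cap B(t)|^3\bigr)\,dt
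  \le\rho+\int_0^\infty\bigl(1-|U_k\cap B_c(t)|^3\bigr)\,dt
  =\price(c,U_k).
\]
The last two displays together give (CL).
\end{proof}

%======================================================================
\section{Algorithm GB with Ratio $1.575$}\label{sec:algorithm}

\paragraph{Algorithm GB (Greedy Bundles).}
Solve LP~\eqref{eq:lp} and run Greedy Partitioning. Independently for
each bundle $U$, with probability $|U|$ \emph{select} a uniformly random
point of $U$. For each selected point, open a separate facility at its
site. Connect each client $j$ to its $r_j$ nearest open facilities.

\paragraph{Analysis.}
Every full bundle opens a facility, and by (CL) there are at least
$\max_j r_j$ full bundles. So the solution is always feasible. A bundle
$U$ selects a point of a set $A$ with probability $|A\cap U|$. Hence the
expected number of facilities at site $i$ is $\gamma y_i^*$, and the
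expected opening cost is $\gamma F^*$.

To bound the connection cost we need two elementary estimates. Say that
a set is \emph{missed} if it contains no selected point.

\begin{lemma}\label{lem:miss}
For every set $A\subseteq\Omega$ and every bundle $U$, the probability
that $A$ is missed is at most
$e^{-|A|}\bigl(1-|A\cap U|^3\bigr)$. In particular, it is at most
$e^{-|A|}$.
\end{lemma}

\begin{proof}
Let $a=|A\cap U|\in[0,1]$. The probability is the product of
$1-|A\cap V|$ over all bundles $V$. Applying $1-z\le e^{-z}$ to the
factors with $V\ne U$ bounds it by $(1-a)e^{a}e^{-|A|}$. Finally,
$e^a\le1+a+(e-2)a^2\le 1+a+a^2$, so $(1-a)e^a\le1-a^3$.
\end{proof}

\begin{lemma}\label{lem:scalar}
For all $q\in[0,1]$ we have
$e^{-q}+e^{-\gamma}(2-q^3)\le\gamma-q$.
\end{lemma}

\begin{proof}
We use $1/e<0.3679$ and $e^{-\gamma}<0.2071$. Let
$h(q)=q+e^{-q}+e^{-\gamma}(2-q^3)$. By concavity,
$1-e^{-q}\ge(1-1/e)q$ on $[0,1]$, so
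\[
  h'(q)=1-e^{-q}-3e^{-\gamma}q^2\ge(1-1/e-3e^{-\gamma})\,q\ge0 .
\]
Thus $h(q)\le h(1)=1+1/e+e^{-\gamma}\le\gamma$.
\end{proof}

\begin{lemma}\label{lem:connection}
The connection cost $C_j$ of each client $j$ satisfies
$\Exp[C_j]\le\gamma C_j^*$.
\end{lemma}

\begin{proof}
Omit the index $j$ as before, and let $U_1,\dots,U_r$ be the bundles
given by (CL). Let $X(t)$ be the number of selected points in $B(t)$.
Exactly $Z(t)=(r-X(t))^+$ of the connections of $j$ are longer than $t$,
so
\begin{equation}\label{eq:layers}
  \Exp[C_j]=\int_0^\infty\Exp[Z(t)]\,dt .
\end{equation}
For any partition of $B(t)$ into parts $A_1,\dots,A_r$, some possibly
empty, $Z(t)$ is at most the number of missed parts. We choose a
suitable partition for each $t$.

For $t<R$, take parts of volumes $|A_k|=q_k(t)$. Lemma~\ref{lem:miss}
gives
\begin{equation}\label{eq:inner}
  \Exp[Z(t)]\le\sum_{k=1}^r e^{-q_k(t)} .
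\end{equation}

For $t\ge R$, put $s=m(t)/r\ge1$. The sets $U_k\cap B(t)$ are disjoint
and have volume at most $1$, so they can be enlarged to parts $A_k$ of
volume exactly $s$. Apply Lemma~\ref{lem:miss} to $A_k$ and $U_k$. Since
$e^{-s}\le(\gamma-s)^++e^{-\gamma}$, we obtain
\begin{equation}\label{eq:outer}
\begin{split}
  \Exp[Z(t)]
  &\le e^{-s}\sum_{k=1}^r\bigl(1-|U_k\cap B(t)|^3\bigr)\\
  &\le\bigl(\gamma r-m(t)\bigr)^+
     +e^{-\gamma}\sum_{k=1}^r\bigl(1-|U_k\cap B(t)|^3\bigr).
\end{split}
\end{equation}

Substitute \eqref{eq:inner} and \eqref{eq:outer} into
\eqref{eq:layers}, and use (CL) to bound the integral of the last sum.
This yields
\[
  \Exp[C_j]\le
  \int_0^R\sum_{k=1}^r
     \Bigl(e^{-q_k(t)}+e^{-\gamma}\bigl(2-q_k(t)^3\bigr)\Bigr)\,dt
  +\int_R^\infty\bigl(\gamma r-m(t)\bigr)^+\,dt .
\]
By Lemma~\ref{lem:scalar}, the first integrand is at most
$\sum_k(\gamma-q_k(t))=\gamma r-m(t)$. Hence the right-hand side is at
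most $\gamma C_j^*$, by~\eqref{eq:budget}.
\end{proof}

\paragraph{Running time and derandomization.}
The bundles of Phase~1 need not be listed, since they simply open
$\lfloor\gamma y_i^*\rfloor$ facilities at each site $i$. They leave
volume less than $|\sites|$, so there are at most $|\sites|$ other
bundles. We store a set by its volume at each site. All these volumes
are multiples of $1/N$, where $N$ is the least common denominator of the
numbers $\gamma y_i^*$, so they and the prices are rationals of
polynomial size. Facilities and connections are output as counts. The
running time is therefore polynomial, whatever the demands.

The random choices can be removed by the method of conditional
expectations, as in~\cite{CS}. Fix the outcomes of the at most
$|\sites|$ random bundles one at a time, never increasing the expected
total cost. The expected opening cost is computed by linearity. For a
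given client and radius $t$, the variable $X(t)$ is a known integer plus
at most $|\sites|$ independent $0$--$1$ variables, so its distribution
can be computed by dynamic programming. It changes only at the radii
$t=d_{ij}$, so \eqref{eq:layers} is a finite sum that can be evaluated
exactly in polynomial time.

\medskip

Adding the opening cost to the bounds of Lemma~\ref{lem:connection}, we
arrive at the theorem of Yan and Chrobak.

\begin{theorem}\label{thm:main}
Algorithm~GB is a $1.575$-approximation algorithm for FTFP. It runs in
polynomial time and always returns a feasible solution, whose expected
cost is at most $1.575\cdot\LP^*\le1.575\cdot\OPT$. The same bound can
be achieved deterministically.
\end{theorem}

%======================================================================
\section{Final Comments}

The value of $\gamma$ matters only in Lemma~\ref{lem:scalar}, whose
proof works whenever $\gamma\ge1+1/e+e^{-\gamma}$. The smallest such
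value, $1.5749\ldots$, is exactly the constant that is rounded to
$1.575$ in~\cite{BGS,YC}. The cubic price is tailored to this constant.
We make no claim about the trade-off between opening and connection
costs that those papers obtain for other scaling factors.

Our argument does not apply to FTFL, because two bundles may open
facilities at the same site. It would be interesting to know whether
that restriction can be met by an equally simple rounding, and whether
the ratio $1.463\ldots$, now known for UFL~\cite{HMM}, can be achieved
for FTFP.

\begin{thebibliography}{99}

\bibitem{BA}
J.~Byrka and K.~Aardal.
An optimal bifactor approximation algorithm for the metric uncapacitated
facility location problem.
\emph{SIAM J. Comput.}, 39(6):2212--2231, 2010.

\bibitem{BGS}
J.~Byrka, M.~Ghodsi, and A.~Srinivasan.
LP-rounding algorithms for facility-location problems.
arXiv:1007.3611, 2010.

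\bibitem{BGH}
J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan, and Z.~Wang.
$k$-Clustering via iterative randomized rounding.
arXiv:2604.06046, 2026.

\bibitem{BSS}
J.~Byrka, A.~Srinivasan, and C.~Swamy.
Fault-tolerant facility location: a randomized dependent LP-rounding
algorithm.
In \emph{Proc. IPCO}, pages 244--257, 2010.

\bibitem{CS}
F.~Chudak and D.~Shmoys.
Improved approximation algorithms for the uncapacitated facility
location problem.
\emph{SIAM J. Comput.}, 33(1):1--25, 2003.

\bibitem{GK}
S.~Guha and S.~Khuller.
Greedy strikes back: improved facility location algorithms.
In \emph{Proc. SODA}, pages 649--657, 1998.

\bibitem{HHLLS}
M.~Hajiaghayi, W.~Hu, J.~Li, S.~Li, and B.~Saha.
A constant factor approximation algorithm for fault-tolerant $k$-median.
In \emph{Proc. SODA}, 2014. arXiv:1307.2808.

\bibitem{HMM}
M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni.
Metric facility location at the approximation threshold.
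arXiv:2611.35229, 2026.

\bibitem{Li}
S.~Li.
A 1.488 approximation algorithm for the uncapacitated facility location
problem.
In \emph{Proc. ICALP}, pages 77--88, 2011.

\bibitem{OAI}
OpenAI.
The approximation threshold for metric $k$-median.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{RB}
B.~Rybicki and J.~Byrka.
Improved approximation algorithm for fault-tolerant facility placement.
arXiv:1311.6615, 2013.

\bibitem{STA}
D.~Shmoys, \'E.~Tardos, and K.~Aardal.
Approximation algorithms for facility location problems.
In \emph{Proc. STOC}, pages 265--274, 1997.

\bibitem{Svi}
M.~Sviridenko.
An improved approximation algorithm for the metric uncapacitated
facility location problem.
In \emph{Proc. IPCO}, pages 240--257, 2002.

\bibitem{XS}
S.~Xu and H.~Shen.
The fault-tolerant facility allocation problem.
In \emph{Proc. ISAAC}, pages 689--698, 2009.

\bibitem{YC}
L.~Yan and M.~Chrobak.
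LP-rounding algorithms for the fault-tolerant facility placement
problem.
arXiv:1205.1281, 2012. Preliminary version in \emph{Proc. CIAC}, 2013.

\end{thebibliography}

\end{document}
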